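\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}
\title{A sharp lower bound on the normalized height of toric Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andreasson and Berman asked whether projective space over the integers minimizes the Kähler--Einstein height of an arithmetic Fano variety, once the height is divided by the degree. We prove this for all K-semistable toric log Fano varieties, in every dimension and with no restriction on the singularities. Projective space is the unique minimizer. The inequality comes with a sharp correction by the order of the fundamental group of the regular locus. It yields a sharp upper bound on a normalization of Donaldson's toric invariant and an explicit upper bound on Odaka's modular height. The lower bound also holds for arrangements of $n+2$ hyperplanes in $\PP^{n}$, but it fails for the smooth split quadrics over $\Z$ of even dimension at least six.
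\end{abstract}

\maketitle

\section{Introduction}

\subsection{The normalized height of toric Fano varieties}

Let $(\mathcal{X},\mathcal{D})$ be an arithmetic log Fano variety of relative dimension $n$ over $\Z$, with complexification $(X,\Delta)$. Put $\mathcal{L}=-(\mathcal{K}_{\mathcal{X}}+\mathcal{D})$ and $L=-(K_{X}+\Delta)$. A continuous metric on $L$ induces a measure on $X$, and the metric is called \emph{volume-normalized} if this measure has mass one. Following \cite{AB1,AB2}, the \emph{canonical height} $h(\mathcal{X},\mathcal{D})$ is the supremum of the arithmetic intersection number $\overline{\mathcal{L}}^{n+1}$ over all volume-normalized continuous metrics with positive curvature current. It is finite exactly when $(X,\Delta)$ is K-semistable, and it is computed by a Kähler--Einstein metric whenever there is one. The \emph{normalized height} is
\[
\hat{h}(\mathcal{X},\mathcal{D}):=\frac{h(\mathcal{X},\mathcal{D})}{(n+1)L^{n}}.
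\]
We omit $\mathcal{D}$ when it is zero. Writing $H_{k}=1+1/2+\dots+1/k$, one has \cite{GS,AB1}
\begin{equation}
2\hat{h}(\PP_{\Z}^{n})=n\log\pi+\Gamma_{n},\qquad\Gamma_{n}:=(n+1)(H_{n+1}-1)-\log n!.\label{eq:Pn}
\end{equation}

Andreasson and Berman have proposed two extremal properties of $\PP_{\Z}^{n}$. The first is their main conjecture: $h$ is \emph{maximal} on $\PP_{\Z}^{n}$ among K-semistable Fano varieties. In \cite{AB1} they prove this for canonical models of $\Q$-factorial toric varieties with $n\leq6$. They reduce higher dimensions to a gap property of the degree, which Li and Miao \cite{LM} have since proved for all K-semistable Fano manifolds. We do not prove the main conjecture here.

Our subject is the second property, which points the other way. At the end of \cite{AB1} it is suggested that $\hat{h}$ could be \emph{minimal} on $\PP_{\Z}^{n}$ among the canonical models of K-semistable toric Fano varieties. The question is raised again for log pairs in \cite{AB3}, where it is answered for $\PP^{1}$ with three marked points by means of an explicit formula involving the Hurwitz zeta function. Our main result settles the toric case.

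\begin{thm}
\label{thm:main}Let $(X,\Delta)$ be a K-semistable toric log Fano variety of dimension $n$ and let $(\mathcal{X},\mathcal{D})$ be its canonical model over $\Z$. Then
\[
\hat{h}(\mathcal{X},\mathcal{D})\geq\hat{h}(\PP_{\Z}^{n})+\frac{1}{2}\log\left|\pi_{1}(X_{\mathrm{reg}})\right|.
\]
Equality holds if and only if $\Delta=0$ and $X$ is the quotient of $\PP^{n}$ by a finite subgroup of the torus acting freely in codimension one. In particular, $\hat{h}(\mathcal{X},\mathcal{D})\geq\hat{h}(\PP_{\Z}^{n})$, with equality only for $(\PP_{\Z}^{n},0)$.
\end{thm}

In \cite{AB3} the question is formulated for \emph{optimal} models, which are the models of largest height. The lower bound for the canonical model implies the same bound for these. In terms of the height itself, the theorem gives
\[
h(\mathcal{X},\mathcal{D})\geq\frac{L^{n}}{(n+1)^{n}}\,h(\PP_{\Z}^{n}).
\]

The closest earlier estimate is \cite[Thm 1.3]{AB1}, which bounds the height from below in terms of the Mahler volume of the moment polytope. If one inserts the optimal constant in Mahler's inequality, recently announced in \cite{Mah}, that estimate reads
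\[
2\hat{h}(\mathcal{X})\geq n\log\pi+\log(n+1)+\log\frac{(n+1)^{n}}{(-K_{X})^{n}}.
\]
Since $\Gamma_{n}=\gamma n+O(\log n)$, where $\gamma$ is Euler's constant, this reaches the value \eqref{eq:Pn} only when the degree of $X$ is exponentially smaller than that of $\PP^{n}$.

Our proof uses neither Mahler's inequality nor any bound on the degree. We produce an explicit metric of large height. To this end we select some of the facets of the moment polytope and divide them into blocks, each of which looks like the boundary of a simplex modulo the preceding blocks. The symplectic potential of the metric is a sum of relative entropies, one for each block; it is a variant of Guillemin's potential \cite{Gu}. The total mass of the corresponding measure is bounded from below by a product over the blocks. The mean of the potential is bounded from above by Brunn--Minkowski theory, and this is where K-semistability enters.

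\subsection{Donaldson's toric invariant and Odaka's modular height}

Let $X$ be a toric Fano variety with moment polytope $P$, and put $\vol(X)=(-K_{X})^{n}/n!$. Donaldson's toric Mabuchi functional \cite{Do} is
\[
\mathcal{M}_{-K_{X}}(u)=\int_{\partial P}u\,d\sigma-n\int_{P}u\,dp-\int_{P}\log\det(\nabla^{2}u)\,dp,
\]
where $u$ is the symplectic potential of a toric metric and $d\sigma$ is the lattice measure on $\partial P$. A sharp lower bound involving its infimum is given in \cite{AB1}. We obtain a sharp upper bound. We also bound Odaka's modular height \cite{Od}, which we normalize as in \cite[Section 1.4]{AB1} and denote by $h_{\mathrm{mod}}$.

\begin{cor}
\label{cor:Don}Among K-semistable toric Fano varieties of dimension $n$, the invariant
\[
X\mapsto\frac{\inf\mathcal{M}_{-K_{X}}}{\vol(X)}-\log\vol(X)
\]
is maximal for $X=\PP^{n}$ and for no other $X$. Moreover, $h_{\mathrm{mod}}(X_{\Q},-K_{X_{\Q}})\leq-\vol(X)\,\hat{h}(\PP_{\Z}^{n})$.
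\end{cor}

\subsection{Beyond the toric case}

The lower bound of \cite{AB3} for log Fano pairs on $\PP^{1}$ with three marked points has an analog in every dimension (Proposition \ref{prop:arr}). In general, however, the toric assumption cannot be replaced by smoothness over $\Z$, even for homogeneous varieties. For even $n=2r-2\geq2$, let $\mathcal{Q}_{n}\subset\PP_{\Z}^{n+1}$ be the quadric $x_{1}y_{1}+\dots+x_{r}y_{r}=0$. It is smooth over $\Z$.

\begin{prop}
\label{prop:quadric}One has
\[
2\hat{h}(\mathcal{Q}_{n})-2\hat{h}(\PP_{\Z}^{n})=1+\log2-H_{n+1}+\frac{n}{2(n+1)}H_{n/2}.
\]
The right-hand side is negative for all even $n\geq6$ and tends to $-\infty$ as $n\rightarrow\infty$.
\end{prop}

The Fubini--Study heights of quadrics were computed by Cassaigne and Maillot \cite{CM}. We only add the volume normalization and the comparison.

\subsection{Organization}

Section \ref{sec:setup} recalls how toric heights are expressed through convex functions. Theorem \ref{thm:main} is proved in Section \ref{sec:proof} and Corollary \ref{cor:Don} in Section \ref{sec:Don}. Section \ref{sec:nontoric} treats the non-toric examples, and Section \ref{sec:outlook} states two open questions.

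\section{\label{sec:setup}Heights of toric log Fano varieties}

We refer to \cite[Section 3.1]{AB1} and \cite[Section 3]{AB2} for the facts in this section.

\subsection{The moment polytope}

Let $(X,\Delta)$ be a toric log Fano variety and write $\Delta=\sum_{F}(1-a_{F})D_{F}$, where the $D_{F}$ are the invariant prime divisors and $0<a_{F}\leq1$. Let $v_{F}\in\Z^{n}$ be the primitive generator of the ray of the fan corresponding to $D_{F}$. Set
\begin{equation}
w_{F}:=v_{F}/a_{F},\qquad l_{F}(p):=1+\langle w_{F},p\rangle.\label{eq:lF}
\end{equation}
The moment polytope of $L$ is
\[
P=\left\{ p\in\R^{n}:\ l_{F}(p)\geq0\ \text{for all }F\right\} ,
\]
and $F$ labels its facets. We write $\E$ for the mean over $P$ with respect to Lebesgue measure. The pair $(X,\Delta)$ is K-semistable if and only if the barycenter of $P$ is the origin \cite{BB}. In that case
\begin{equation}
\E\,l_{F}=1\quad\text{for all }F.\label{eq:mean}
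\end{equation}

Let $\Lambda\subset\Z^{n}$ be the lattice generated by the vectors $v_{F}$. Then $\pi_{1}(X_{\mathrm{reg}})\simeq\Z^{n}/\Lambda$ \cite[Thm 12.1.10]{CLS}. The fan of $X$, taken with respect to $\Lambda$, defines a toric variety whose quotient by this group is $X$. The group acts freely in codimension one.

\subsection{The height of a toric metric}

Let $u$ be a continuous convex function on $P$. Its Legendre transform
\[
u^{*}(x)=\sup_{p\in P}\left(\langle x,p\rangle-u(p)\right)
\]
defines a continuous torus-invariant metric on $L$ with positive curvature current, in the coordinates $x_{i}=\log|z_{i}|^{2}$. By the height formula of Burgos Gil, Philippon and Sombra \cite{BPS}, the normalized height of the canonical model with respect to this metric is $-\frac{1}{2}\E u$. The associated measure on $X$ has mass $\pi^{n}\int_{\R^{n}}e^{-u^{*}}dx$. Rescaling the metric so that the mass is one gives
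\begin{equation}
2\hat{h}(\mathcal{X},\mathcal{D})\geq n\log\pi+\log\int_{\R^{n}}e^{-u^{*}}dx-\E u.\label{eq:test}
\end{equation}
If $(X,\Delta)$ is K-semistable, it carries a torus-invariant Kähler--Einstein metric \cite{BB}. The supremum over $u$ of the right-hand side is then equal to the left-hand side.

\section{\label{sec:proof}The sharp lower bound in the toric case}

Throughout this section $(X,\Delta)$ is K-semistable.

\subsection{The test metric}

The following decomposition is of a classical type in the theory of positive bases; compare \cite{Re}.

\begin{lem}
\label{lem:blocks}There are rational subspaces $0=E_{0}\subset E_{1}\subset\dots\subset E_{q}=\R^{n}$, with $k_{j}:=\dim E_{j}/E_{j-1}\geq1$, and for each $j$ there are vectors $w_{j,0},\dots,w_{j,k_{j}}\in E_{j}$ among the $w_{F}$, whose images in $E_{j}/E_{j-1}$ are the vertices of a simplex containing the origin in its interior.
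\end{lem}

\begin{proof}
Since $P$ is bounded, the $w_{F}$ generate $\R^{n}$ as a convex cone. Suppose that $E_{j-1}\neq\R^{n}$ has been constructed. The non-zero images of the $w_{F}$ generate $\R^{n}/E_{j-1}$ as a convex cone, so their convex hull contains the origin. Choose a minimal subset of these images whose convex hull contains the origin. It has at least two elements. By Carathéodory's theorem and minimality it is affinely independent, and the origin lies in the relative interior of its convex hull. Let $E_{j}$ be the preimage of its linear span.
\end{proof}

Fix such a decomposition. Equip $E_{j}/E_{j-1}$ with the lattice $\Lambda_{j}=(\Lambda\cap E_{j})/(\Lambda\cap E_{j-1})$ and with the Lebesgue measure $d\xi_{j}$ for which $\Lambda_{j}$ has covolume one. Let $N_{j,i}$ be the absolute value of the determinant, with respect to $\Lambda_{j}$, of the images of the $k_{j}$ vectors $w_{j,i'}$ with $i'\neq i$. By Cramer's rule,
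\begin{equation}
\sum_{i=0}^{k_{j}}N_{j,i}w_{j,i}\in E_{j-1}.\label{eq:Cramer}
\end{equation}
By \eqref{eq:lF}, each $N_{j,i}$ is a positive integer divided by a product of some of the numbers $a_{F}$. Hence
\begin{equation}
N_{j,i}\geq1.\label{eq:N}
\end{equation}

Let $l_{j,i}=1+\langle w_{j,i},\cdot\rangle$. Denote by $\bar{l}_{j}$ and $\bar{N}_{j}$ the arithmetic means of $l_{j,i}$ and $N_{j,i}$ over $0\leq i\leq k_{j}$. We define
\begin{equation}
u:=\sum_{j=1}^{q}u_{j},\qquad u_{j}:=\sum_{i=0}^{k_{j}}l_{j,i}\log\frac{l_{j,i}}{\bar{l}_{j}}.\label{eq:u}
\end{equation}
The function $u_{j}$ is convex, because $(s,t)\mapsto s\log(s/t)$ is convex. It is continuous on $P$, because
\begin{equation}
u_{j}=\sum_{i}l_{j,i}\log l_{j,i}-(k_{j}+1)\,\bar{l}_{j}\log\bar{l}_{j}.\label{eq:uj}
\end{equation}
For $\PP^{n}$ there is a single block, and $u$ is the symplectic potential of the Fubini--Study metric.

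\subsection{The mass of the test metric}

\begin{prop}
\label{prop:mass}The function $u$ in \eqref{eq:u} satisfies
\[
\int_{\R^{n}}e^{-u^{*}}dx\geq[\Z^{n}:\Lambda]\,\prod_{j=1}^{q}\bar{N}_{j}\frac{(k_{j}+1)^{k_{j}+1}}{k_{j}!}.
\]
\end{prop}

\begin{proof}
We first consider a single block, and drop the index $j$ from $k_{j}$, $\xi_{j}$, $w_{j,i}$, $l_{j,i}$ and $N_{j,i}$. Put
\[
\Omega=\Big\{ z\in\R^{k+1}:\ \sum_{i=0}^{k}e^{z_{i}}\leq k+1\Big\}.
\]
The linear map $\R^{k+1}\rightarrow E_{j}/E_{j-1}$ sending $z$ to the class $\xi$ of $\sum z_{i}w_{i}$ is surjective. By \eqref{eq:Cramer} its kernel is spanned by $N=(N_{0},\dots,N_{k})$. All entries of $N$ are positive, so $\sum e^{z_{i}}$ increases strictly from $0$ to $\infty$ along each fiber. The fiber over $\xi$ therefore meets $\partial\Omega$ in a single point $\zeta(\xi)$, which depends smoothly on $\xi$, and $\Omega$ is parametrized by
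\[
z=\zeta(\xi)-tN,\qquad\xi\in E_{j}/E_{j-1},\quad t\geq0.
\]
The linear map $z\mapsto(\xi,z_{0}/N_{0})$ has determinant $\pm1$, by the definition of $N_{0}$. Since $t+z_{0}/N_{0}$ is a function of $\xi$ alone, we get $dz=d\xi\,dt$. Thus
\[
\int_{\Omega}e^{\sum z_{i}}dz=\frac{1}{\sum N_{i}}\int e^{\sum\zeta_{i}(\xi)}d\xi.
\]
The substitution $y_{i}=e^{z_{i}}$ shows that the left-hand side is $(k+1)^{k+1}/(k+1)!$. We conclude that
\begin{equation}
\int e^{\sum\zeta_{i}(\xi)}d\xi=\bar{N}\,\frac{(k+1)^{k+1}}{k!}.\label{eq:oneblock}
\end{equation}
Moreover, for $z\in\Omega$ the inequality $\log s\leq s-1$ gives, in the interior of $P$ and hence on $P$,
\begin{equation}
\sum_{i}l_{i}z_{i}-u_{j}=\sum_{i}l_{i}\log\frac{e^{z_{i}}\bar{l}}{l_{i}}\leq\bar{l}\sum_{i}e^{z_{i}}-\sum_{i}l_{i}\leq0.\label{eq:Gibbs}
\end{equation}

Now restore the index $j$ and define
\[
\Psi:\prod_{j}E_{j}/E_{j-1}\rightarrow\R^{n},\qquad\Psi(\xi_{1},\dots,\xi_{q})=\sum_{j}\sum_{i}\zeta_{j,i}(\xi_{j})\,w_{j,i}.
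\]
The $j$-th summand depends only on $\xi_{j}$, lies in $E_{j}$ and is congruent to $\xi_{j}$ modulo $E_{j-1}$. In a basis of $\Lambda$ adapted to the flag $(E_{j})$, the map $\Psi$ is thus block triangular with the identity on the diagonal. It follows that $\Psi$ is a diffeomorphism and that it pulls $dx$ back to $[\Z^{n}:\Lambda]\,d\xi_{1}\cdots d\xi_{q}$. Since $\langle w_{j,i},p\rangle=l_{j,i}(p)-1$, summing \eqref{eq:Gibbs} over the blocks gives
\[
u^{*}\left(\Psi(\xi_{1},\dots,\xi_{q})\right)\leq-\sum_{j}\sum_{i}\zeta_{j,i}(\xi_{j}).
\]
The proposition follows by changing variables and applying \eqref{eq:oneblock} to each factor.
\end{proof}

\subsection{The mean of the potential}

Set
\[
\kappa_{n}:=1+\log(n+1)-H_{n+1}.
\]
This sequence increases to $1-\gamma<0.423$, and by \eqref{eq:Pn},
\begin{equation}
\Gamma_{n}=\log\frac{(n+1)^{n+1}}{n!}-(n+1)\kappa_{n}.\label{eq:Gamma}
\end{equation}
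The first estimate is the familiar comparison of a convex body with a cone, as in the proof of Grünbaum's inequality.

\begin{lem}
\label{lem:one}Let $l$ be a non-constant affine function which is non-negative on a convex body in $\R^{n}$ and has mean one there. Then $\E(l\log l)\leq\kappa_{n}$. If equality holds, then $\max l=n+1$.
\end{lem}

\begin{proof}
Let $G(t)$ be the proportion of the body on which $l\geq t$, and put $G_{0}(t)=(1-t/(n+1))_{+}^{n}$. Both functions equal $1$ at $t=0$ and have integral $1$ over $[0,\infty)$. By the Brunn--Minkowski inequality, $G^{1/n}$ is concave on $[0,\max l]$. If $\max l>n+1$, then concavity would give $G\geq G_{0}$ with strict inequality on an interval, which is impossible. So $\max l\leq n+1$.

On $[0,\max l]$ the function $G^{1/n}-G_{0}^{1/n}$ is concave and vanishes at $0$, and $G$ vanishes beyond $\max l$. As the integrals agree, there is $t_{0}>0$ such that $G\geq G_{0}$ on $(0,t_{0})$ and $G\leq G_{0}$ on $(t_{0},\infty)$. We have
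\[
\E(l\log l)=\int_{0}^{\infty}(1+\log t)\,G(t)\,dt,
\]
and the same integral with $G_{0}$ in place of $G$ equals $\kappa_{n}$. Therefore
\[
\E(l\log l)-\kappa_{n}=\int_{0}^{\infty}(\log t-\log t_{0})\,(G-G_{0})\,dt\leq0.
\]
Equality forces $G=G_{0}$ almost everywhere, and then $\max l=n+1$.
\end{proof}

For blocks with two elements Lemma \ref{lem:one} is not strong enough, and we need an estimate that does not depend on the dimension. We use Ball's extension of Busemann's theorem: if $\rho$ is an integrable log-concave function on $\R^{d}$ and $m\geq1$, then
\begin{equation}
y\mapsto\Big(\int_{0}^{\infty}\rho(ry)\,r^{m-1}dr\Big)^{-1/m}\label{eq:Ball}
\end{equation}
is convex on any convex set not containing the origin, with the value $+\infty$ allowed. See \cite[Thms 4 and 5]{Ba}, where the proof of convexity uses no symmetry of $\rho$, and \cite[Section 4]{GZ}.

\begin{lem}
\label{lem:two}Let $l_{0},l_{1}$ be affine functions which are non-negative on a convex body $K$ and have mean one there, and put $\bar{l}=(l_{0}+l_{1})/2$. Then
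\[
\E\Big(l_{0}\log\frac{l_{0}}{\bar{l}}+l_{1}\log\frac{l_{1}}{\bar{l}}\Big)\leq2\log2-1.
\]
\end{lem}

\begin{proof}
We may replace $K$ by $K\times[-1,1]^{2}$ and $l_{i}$ by $(1-\epsilon)l_{i}+\epsilon(1+y_{i})$, where $y_{0},y_{1}$ are the new coordinates, and let $\epsilon\rightarrow0$ at the end. So we may assume that the joint law of $(l_{0},l_{1})$ has a density $\rho$ on $\R^{2}$. It is log-concave by the Brunn--Minkowski inequality.

Let $\tau=l_{0}/(l_{0}+l_{1})$. For every continuous function $f$ on $[0,1]$,
\[
\E\left(\bar{l}\,f(\tau)\right)=\int_{0}^{1}f(t)g(t)\,dt,\qquad g(t):=\frac{1}{2}\int_{0}^{\infty}\rho\left(rt,r(1-t)\right)r^{2}\,dr.
\]
Taking $f=1$ and $f=t$ shows that $g-1$ is orthogonal to all affine functions on $[0,1]$. By \eqref{eq:Ball} with $m=3$, the set $I=\{g>1\}$ is an interval. If $I$ has length zero, then $g=1$ almost everywhere. Otherwise, given a convex $f$, let $A$ be the affine function agreeing with $f$ at the endpoints of $I$. Then $(f-A)(g-1)\leq0$ on $[0,1]$. In both cases $\int fg\,dt\leq\int f\,dt$.

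Apply this to $f(t)=t\log t+(1-t)\log(1-t)+\log2$, whose integral is $\log2-1/2$. The left-hand side in the lemma is $2\,\E(\bar{l}f(\tau))$.
\end{proof}

\subsection{Comparison with a single block}

For $1\leq k\leq n$ define
\[
b(1):=1,\qquad b(k):=\log\frac{(k+1)^{k+1}}{k!}-(k+1)\kappa_{n}\quad(k\geq2).
\]
This will be our lower bound for the contribution of a block of rank $k$. By \eqref{eq:Gamma} we have $b(n)=\Gamma_{n}$, also when $n=1$.

\begin{lem}
\label{lem:num}If $n=k_{1}+\dots+k_{q}$ with $q\geq2$ and all $k_{j}\geq1$, then $\sum_{j}b(k_{j})>\Gamma_{n}$.
\end{lem}

\begin{proof}
Write $\kappa=\kappa_{n}$ and $\alpha_{k}=\log\left((k+1)^{k+1}/k!\right)-k$. Then $\alpha_{0}=0$, and the increments
\[
\delta_{k}:=\alpha_{k}-\alpha_{k-1}=(k+1)\log(1+1/k)-1
\]
are positive and decreasing. Put $\beta(1)=\kappa$ and $\beta(k)=\alpha_{k}-\kappa$ for $k\geq2$. Then $b(k)=k(1-\kappa)+\beta(k)$, so we must show that
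\begin{equation}
\sum_{j}\beta(k_{j})>\alpha_{n}-\kappa.\label{eq:goal}
\end{equation}
We use the following values, rounded to four decimals:
\[
\begin{array}{c|cccccccc}
k & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9\\
\hline \alpha_{k} & 0.6027 & 0.7534 & 0.8691 & 0.9631 & 1.0421 & 1.1104 & 1.1704 & 1.2240\\
\kappa_{k} & 0.2653 & 0.3030 & 0.3261 & 0.3418 & 0.3531 & 0.3616 & 0.3683 & 0.3736
\end{array}
\]
We may assume that $k_{1}\geq\dots\geq k_{q}$. Put $n_{j}=k_{1}+\dots+k_{j}$.

\emph{Case 1: $k_{1}\geq4$ or $k_{2}=1$.} We have $\beta(k_{1})\geq\alpha_{k_{1}}-\kappa$; for $k_{1}=1$ this holds because $\alpha_{1}=2\kappa_{1}\leq2\kappa$. So it is enough to prove that $\beta(k_{j})>\alpha_{n_{j}}-\alpha_{n_{j-1}}$ for $j\geq2$. If $k_{j}=1$, then
\[
\alpha_{n_{j}}-\alpha_{n_{j-1}}\leq\delta_{2}<0.22<\kappa_{2}\leq\kappa=\beta(1).
\]
If $k_{j}\geq2$, then $n_{j-1}\geq4$, and
\[
\alpha_{k_{j}}-(\alpha_{n_{j}}-\alpha_{n_{j-1}})=\sum_{i=1}^{k_{j}}(\delta_{i}-\delta_{n_{j-1}+i})\geq\alpha_{2}-(\alpha_{6}-\alpha_{4})>0.429>\kappa.
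\]

\emph{Case 2: $k_{1}\leq3$ and $k_{2}\geq2$.} Now $n\geq4$, so $\kappa>0.326$. Hence $3\kappa\geq\alpha_{2}$ and $\kappa\geq3\alpha_{2}-2\alpha_{3}$. These two inequalities say that $\beta(k)\geq\frac{k}{2}\beta(2)$ for $k=1$ and $k=3$. Thus \eqref{eq:goal} follows from
\[
\frac{n}{2}\,\alpha_{2}-\Big(\frac{n}{2}-1\Big)\kappa_{n}>\alpha_{n}.
\]
For $n=4,5,6,7,8$ the left-hand side exceeds $0.879$, $0.993$, $1.101$, $1.205$ and $1.305$, respectively, which suffices by the table. For $n\geq9$, using $\kappa_{n}<0.423$, it exceeds $0.0898\,n+0.423$. This is larger than $\alpha_{n}$ when $n=9$, and it remains so for all larger $n$ because $\delta_{k}\leq\delta_{9}<0.06$ for $k\geq9$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By \eqref{eq:mean}, the functions $l_{j,i}$ and $\bar{l}_{j}$ all have mean one. Jensen's inequality gives $\E(\bar{l}_{j}\log\bar{l}_{j})\geq0$. Hence \eqref{eq:uj} and Lemma \ref{lem:one} yield
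\begin{equation}
\E u_{j}\leq\sum_{i}\E(l_{j,i}\log l_{j,i})\leq(k_{j}+1)\kappa_{n}.\label{eq:Eu}
\end{equation}
When $k_{j}=1$, Lemma \ref{lem:two} gives the bound $\E u_{j}\leq\log4-1$. In all cases,
\[
\log\frac{(k_{j}+1)^{k_{j}+1}}{k_{j}!}-\E u_{j}\geq b(k_{j}).
\]
Combining this with \eqref{eq:test} and Proposition \ref{prop:mass}, we obtain
\begin{equation}
2\hat{h}(\mathcal{X},\mathcal{D})\geq n\log\pi+\log[\Z^{n}:\Lambda]+\sum_{j=1}^{q}\left(b(k_{j})+\log\bar{N}_{j}\right).\label{eq:final}
\end{equation}
By \eqref{eq:N} and Lemma \ref{lem:num}, the last sum is at least $\Gamma_{n}$. In view of \eqref{eq:Pn}, this proves the inequality.

Suppose that equality holds. Then $q=1$ by Lemma \ref{lem:num}, and we drop the index $j$. Next, $N_{i}=1$ for all $i$. This forces $a_{F}=1$ for the $n+1$ chosen facets. It also shows that any $n$ of the vectors $w_{0},\dots,w_{n}$ form a basis of $\Lambda$ and, by \eqref{eq:Cramer}, that $\sum w_{i}=0$. So $P$ is contained in the simplex $\Sigma=\{l_{0}\geq0,\dots,l_{n}\geq0\}$, on which $\sum l_{i}=n+1$. Equality must also hold in \eqref{eq:Eu}. By Lemma \ref{lem:one}, each $l_{i}$ then attains the value $n+1$ on $P$, so $P$ contains every vertex of $\Sigma$. Hence $P=\Sigma$ and there are no further facets. Thus $\Delta=0$, and the fan of $X$ with respect to $\Lambda$ is the fan of $\PP^{n}$.

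Conversely, let $X$ be a quotient of $\PP^{n}$ as in the theorem and let $\Delta=0$. Then $\Lambda$ is the lattice of $\PP^{n}$, and the two varieties have the same moment polytope. For a given $u$, the right-hand sides of \eqref{eq:test} for $X$ and for $\PP^{n}$ differ only in the normalization of $dx$, which contributes $\log[\Z^{n}:\Lambda]$. Taking the supremum over $u$ gives equality. \qed

\section{\label{sec:Don}Upper bounds on the Mabuchi functionals}

\begin{proof}[Proof of Corollary \ref{cor:Don}]
Let $\mathcal{M}_{(\mathcal{X},-\mathcal{K}_{\mathcal{X}})}$ be the arithmetic Mabuchi functional of the canonical model. By \cite[Sections 4 and 5]{AB1},
\begin{equation}
\inf\mathcal{M}_{(\mathcal{X},-\mathcal{K}_{\mathcal{X}})}=-\frac{h(\mathcal{X})}{(n+1)!}=-\vol(X)\,\hat{h}(\mathcal{X}),\label{eq:Mab}
\end{equation}
and the infimum is attained at a toric Kähler--Einstein metric. It is also shown there that, on toric metrics, the functionals
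\[
\frac{2\mathcal{M}_{(\mathcal{X},-\mathcal{K}_{\mathcal{X}})}}{\vol(X)}\qquad\text{and}\qquad\frac{\mathcal{M}_{-K_{X}}}{\vol(X)}-\log\vol(X)
\]
agree up to a constant depending only on $n$, which reflects the normalization of Lebesgue measure. So the invariant in the corollary is $-2\hat{h}(\mathcal{X})$ plus a dimensional constant, and the first statement follows from Theorem \ref{thm:main}. The modular height is the infimum of the arithmetic Mabuchi functional over all models and metrics. It is therefore at most the number \eqref{eq:Mab}, and Theorem \ref{thm:main} gives the second statement.
\end{proof}

\section{\label{sec:nontoric}Non-toric examples}

Let $\|\cdot\|$ be the Fubini--Study metric on $\mathcal{O}(1)$ and its powers. We use three standard facts \cite{GS,BGS}.
\begin{itemize}
\item The height of $\PP_{\Z}^{n}$ with respect to $\mathcal{O}(1)$ is $h_{FS}(\PP^{n})=\frac{1}{2}\left((n+1)H_{n}-n\right)$.
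\item The measure induced by the metric on $-K_{\PP^{n}}=\mathcal{O}(n+1)$ is $(\pi^{n}/n!)\,\nu_{n}$, where $\nu_{n}$ is the invariant probability measure.
\item The hypersurface in $\PP_{\Z}^{n}$ defined by a form $f$ of degree $d$ has height $d\,h_{FS}(\PP^{n})+\int\log\|f\|\,d\nu_{n}$.
\end{itemize}

\subsection{Arrangements of $n+2$ hyperplanes}

Let $\mathcal{H}_{0},\dots,\mathcal{H}_{n+1}\subset\PP_{\Z}^{n}$ be the hyperplanes defined by $s_{i}=z_{i}$ for $i\leq n$ and $s_{n+1}=z_{0}+\dots+z_{n}$.

\begin{prop}
\label{prop:arr}Let $\mathcal{D}=\sum c_{i}\mathcal{H}_{i}$, where $c_{i}\geq0$ and $\sum c_{i}=\epsilon(n+1)$ with $\epsilon<1$, and assume that the complexification of $(\PP_{\Z}^{n},\mathcal{D})$ is K-semistable. Then
\[
2\hat{h}(\PP_{\Z}^{n},\mathcal{D})\geq2\hat{h}(\PP_{\Z}^{n})+\epsilon\left(n-\log(n+1)\right).
\]
\end{prop}

\begin{proof}
The automorphisms of $\PP_{\Z}^{n}$ realize every permutation of the hyperplanes. So we may assume that $c_{n+1}$ is the smallest coefficient, and then $c_{n+1}\leq\epsilon$. For the Fubini--Study metric on $\mathcal{L}=(1-\epsilon)\mathcal{O}(n+1)$, twice the normalized height is $(1-\epsilon)((n+1)H_{n}-n)$. The induced measure is $(\pi^{n}/n!)\prod\|s_{i}\|^{-2c_{i}}\nu_{n}$. The integral $\int\log\|s_{i}\|^{2}d\nu_{n}$ equals $-H_{n}$ for $i\leq n$ and $\log(n+1)-H_{n}$ for $i=n+1$. By Jensen's inequality, the logarithm of the total mass is at least
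\[
\log(\pi^{n}/n!)+\epsilon(n+1)H_{n}-\epsilon\log(n+1).
\]
Adding the two contributions proves the proposition.
\end{proof}

\subsection{Quadrics; proof of Proposition \ref{prop:quadric}}

Let $f=\sum_{i=1}^{r}x_{i}y_{i}$, where $2r=n+2$. We compute $\int\log\|f\|^{2}d\nu_{n+1}$ using a standard complex Gaussian vector $z=(x,y)$. For such a vector in $\C^{m}$, the logarithm of the squared norm has mean $H_{m-1}-\gamma$. Given $x$, the variable $f$ is $|x|$ times a standard complex Gaussian. Since $\|f\|=|f|/|z|^{2}$, we get
\[
\int\log\|f\|^{2}d\nu_{n+1}=(H_{r-1}-2\gamma)-2(H_{n+1}-\gamma)=H_{n/2}-2H_{n+1}.
\]
Hence the height of $\mathcal{Q}_{n}$ with respect to $\mathcal{O}(1)$ is
\[
h_{FS}(\mathcal{Q}_{n})=(n+1)(H_{n+1}-1)+\tfrac{1}{2}H_{n/2}.
\]

The Poincaré residue identifies $-\mathcal{K}_{\mathcal{Q}_{n}}$ with $\mathcal{O}(n)$. The unitary transformations preserving $f$ act transitively on the complex quadric. So the Fubini--Study metric on $\mathcal{O}(n)$ is Kähler--Einstein, and its measure is a constant multiple of the Riemannian volume. At the point where only $x_{1}$ is non-zero, the residue form is $\pm dx_{2}\wedge dy_{2}\wedge\dots\wedge dx_{r}\wedge dy_{r}$ in the chart $x_{1}=1$, so the constant is one. As the quadric has degree two, the total mass is $2\pi^{n}/n!$. Therefore
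\[
2\hat{h}(\mathcal{Q}_{n})=\frac{n}{n+1}\,h_{FS}(\mathcal{Q}_{n})+\log\frac{2\pi^{n}}{n!}.
\]
Subtracting \eqref{eq:Pn} gives the stated formula.

For $n=6$ the difference is $-0.11\ldots$ In general it is smaller than $1+\log2-H_{n+1}+\frac{1}{2}H_{n/2}$. The latter expression equals $-0.09\ldots$ for $n=8$ and decreases by $1/(n+3)$ when $n$ is replaced by $n+2$. It is thus negative for $n\geq8$ and tends to $-\infty$. \qed

\section{\label{sec:outlook}Discussion and outlook}

\subsection{Optimal models}

All fibers of $\mathcal{Q}_{n}$ are smooth and homogeneous, so Odaka's minimization conjecture (see \cite[Section 1.4]{AB1}) suggests that $\mathcal{Q}_{n}$ is an optimal model. We have not proved this. If it holds, then Proposition \ref{prop:quadric} gives a negative answer to the general form of the question in \cite{AB3}.

\subsection{A Mahler-type strengthening}

In the equality cases of Theorem \ref{thm:main}, the order of $\pi_{1}(X_{\mathrm{reg}})$ is $(n+1)^{n}/L^{n}$. This leads us to ask whether every K-semistable toric log Fano variety satisfies
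\[
\hat{h}(\mathcal{X},\mathcal{D})\geq\hat{h}(\PP_{\Z}^{n})+\frac{1}{2}\log\frac{(n+1)^{n}}{L^{n}}.
\]
This inequality does not involve the lattice. By \eqref{eq:test}, it amounts to saying that the linear invariant
\[
P\mapsto\log\mathrm{Vol}(P)+\sup_{u}\Big(\log\int_{\R^{n}}e^{-u^{*}}dx-\E u\Big)
\]
of convex bodies with barycenter at the origin is minimal for simplices. Restricting to $u=0$ gives the logarithm of the Mahler volume, up to a constant. Our test metric involves at most $2n$ facets of $P$, and it does not yield this stronger inequality.

\end{document}
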